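# Slip fronts in stiction: on the continuum limit of a lattice of friction oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice of elastically coupled friction oscillators subject to stiction, that is, the Burridge–Knopoff model with static and dynamic friction. The formal continuum equation has infinitely many solutions, which differ in the time at which each point starts to slip. We prove that the lattice selects one of them. Consider an increasing, inhomogeneous load that starts between the dynamic and the static friction level. As the lattice spacing tends to zero, the times of slip onset converge uniformly to the viscosity solution of the eikonal equation $|\nabla T|^2+\tau(x,T)^2=1$, where $\tau$ is the normalized load. For the chain this holds for every such load. For the square lattice it holds when $\tau$ is at least an absolute constant $\tau_*<1$. The front law is exact and isotropic, and the result covers the nucleation and the collision of fronts. The displacements converge too, as long as the limiting motion does not arrest. As a consequence, the limit of stiction solutions is not a stiction solution: for a nonuniform load it slips below the static threshold.

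## 1. Introduction

An extended frictional interface does not start to slide all at once. Slip begins locally and spreads as a front, both in the laboratory [17] and along geological faults, and the force that is needed to start it is not a material constant [3]. The classical model of this process is the spring-block lattice of Burridge and Knopoff [5]. Its simplest friction law is stiction: a block sticks until the force on it reaches a static threshold $\mu_s$, and it then slides against a smaller dynamic friction $\mu_d$.

For one block, Bossolini, Brøns and Kristiansen [4] showed that the difficulty of this law lies in the band of forces between $\mu_d$ and $\mu_s$. There a Carathéodory solution may start to slip at any time. They introduced *stiction solutions*, which wait for the threshold, and they resolved the remaining non-uniqueness by a regularization with canards; see also [12]. On an interface the problem returns in a stronger form, because a point in the band can be set in motion by its neighbours. Which slip onset do the stiction solutions select when the blocks become small?

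It is not obvious that they select any. The law has no length scale, and spring-block models of this kind have been described as inherently discrete [15, 16]. Muratov [14] argued that the chain with stiction does have a continuum limit. He computed the speed of steady fronts numerically, and he applied it to slowly varying loads through an adiabatic approximation. Amundsen et al. [1] obtained the closed form $(1-\tau^2)^{-1/2}$ for this steady speed, where $\tau=(f-\mu_d)/(\mu_s-\mu_d)$ and $f$ is the load. Unsteady fronts are simulated in [19]. To our knowledge, neither the convergence of the dynamics nor a front law in two dimensions has been proved.

This paper proves that the onset times converge to the solution of
$$|\nabla T|^2+\tau(x,T)^2=1 .$$
The main obstacle is that the lattice is inertial and undamped. It has no maximum principle, and the waves emitted at each onset could change the speed of the front or make blocks stick again. Three facts overcome this. The force on a block at its onset depends, up to exponentially small terms, only on nearby onset times. For planar fronts this force can be computed exactly. Finally, its derivatives with respect to the onset times have a sign, which follows from the fluctuation identities of random walks applied to oscillating kernels.

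Section 2 presents the model and states the result. Section 3 studies the slip onset on the scale of the blocks, and section 4 estimates the waves behind a front. Section 5 combines these to control the solutions of the lattice. Section 6 passes to the limit, and section 7 discusses what remains open.

## 2. Model

Let $d\in\{1,2\}$, $X=\mathbb R^d/\mathbb Z^d$ and $h=1/N$. Block $i\in\mathbb Z^d$ sits at $hi$. Its displacement $u_i$ and velocity $y_i$ are $N$-periodic in each coordinate of $i$. We write $i\sim j$ for nearest neighbours and $\Delta u_i=\sum_{j\sim i}(u_j-u_i)$. The Euclidean norm is $|\cdot|$, and the $\ell^1$ norm is $|\cdot|_1$.

Each block is a friction oscillator as in [4], coupled to its neighbours so that the sound speed is one:
$$
u_i'=y_i,\qquad y_i'=-\xi_i+\mu(y_i,\xi_i),\qquad \xi_i=\gamma^2u_i-h^{-2}\Delta u_i-f(hi,t),\tag{2.1}
$$
with $u_i(0)=y_i(0)=0$. Here $\gamma\ge0$, $\mu_s>\mu_d>0$, and
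$$
\mu(y,\xi)=\begin{cases}-\mu_d\operatorname{sign}y,& y\ne0,\\ \xi,& y=0,\ |\xi|\le\mu_s,\\ \mu_s\operatorname{sign}\xi,& y=0,\ |\xi|>\mu_s.\end{cases}
$$

**Definition 2.1** (after [4]). A *stiction solution* is a Carathéodory solution of (2.1) in which a block with $y_i=0$ and $|\xi_i|<\mu_s$ stays at rest as long as $|\xi_i|<\mu_s$. The *onset time* of block $i$ is $T_i=\sup\{t: u_i=0\text{ on }[0,t]\}$.

Stiction solutions exist for all $t\ge0$. Indeed, let a block with $y_i=0$ slip whenever $|\xi_i|\ge\mu_s$. A slip phase can end only after $\xi_i$ has changed by $\mu_s-\mu_d$. Since $\xi_i$ is Lipschitz on bounded time intervals, the phases cannot accumulate. Uniqueness may fail [4], and it is not needed here.

By rescaling $u$ and the forces we take $\mu_s-\mu_d=1$. Set
$$\tau=f-\mu_d,\qquad \sigma_i=h^{-2}\Delta u_i-\gamma^2u_i+\tau(hi,t).$$
Then (2.1) becomes
$$y_i'=\sigma_i-r_i,\qquad |r_i|\le\mu_s+\mu_d,\qquad r_i=0\ \text{ when } y_i>0.\tag{2.2}$$
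Moreover $\sigma_i\le1$ up to time $T_i$, and $\sigma_i(T_i)=1$ whenever $\sigma_i(T_i)>0$. We assume that the load increases, and that it starts in the band between $\mu_d$ and $\mu_s$:
$$\tau\in C^1(X\times[0,\infty)),\qquad 0<\tau(\cdot,0)<1,\qquad \partial_t\tau\ge\beta>0.\tag{A}$$
Let $\tau_0=\min\tau(\cdot,0)$. Define $T^s(x)$ by $\tau(x,T^s(x))=1$. This is the onset time that an uncoupled block at $x$ would have.

**Theorem 2.2.** *There is an absolute constant $\tau_*<1$ with the following property. Assume (A), and let either $d=1$, or $d=2$ and $\tau_0\ge\tau_*$. For each $h$ take any stiction solution of (2.1).*

*(a) As $h\to0$, $\max_i|T_i-T(hi)|\to0$, where $T:X\to[0,\infty)$ is the unique continuous viscosity solution of*
$$|\nabla T|^2+\tau(x,T)^2=1.\tag{2.3}$$

*(b) Let $\bar u$ be the solution with zero initial data of*
$$\bar u_{tt}-\nabla^2\bar u+\gamma^2\bar u=\tau\,\mathbf 1_{\{t>T(x)\}}.\tag{2.4}$$
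*Suppose that $\bar u$ does not arrest up to time $t_*$, in the sense that $\bar u_t$ has a positive lower bound on $\{T(x)+\epsilon\le t\le t_*\}$ for every $\epsilon>0$. Then the piecewise constant interpolants of $(u_i,y_i)$ converge to $(\bar u,\bar u_t)$ in $C([0,t_*];L^2(X))$. If $\gamma=0$, the hypothesis holds for every $t_*$.*

Part (a) holds even if the blocks stop or reverse far behind the front. The proof occupies sections 3 to 6.

## 3. The layer problem at the slip onset

This section studies the motion on the time scale $h$ and the displacement scale $h^2$, with the onset times regarded as given. Fix $q>0$ with $q\sqrt d<1$, and let
$$\mathcal A_q=\{\theta:\mathbb Z^d\to\mathbb R\ :\ |\theta_i-\theta_j|\le q\text{ for }i\sim j\}.$$
For $\theta\in\mathcal A_q$ put $\chi_j(s)=\mathbf 1_{\{s>\theta_j\}}$. The *layer problem* is
$$w_j''=\chi_j(\Delta w_j+b_j),\qquad w_j=w_j'=0\ \text{ for }s\le\theta_j.\tag{3.1}$$
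Choose $\kappa>0$ so small that $\lambda=2\sqrt d\sinh(\kappa/2)$ satisfies $c:=\kappa-\lambda q>0$. When $d=2$ we always take $q\le1/8$ and use the constants that belong to $\mathcal A_{1/8}$, so they do not depend on $q$.

**Lemma 3.1.** *Let $\theta\in\mathcal A_q$ be bounded below, let $b$ be bounded, and let $s\le\theta_0+R$. Then*
$$|\Delta w_0(s)|\le C_R\sum_je^{-c|j|_1}\int_{-\infty}^s\chi_j|b_j|\,ds'.$$

*Proof.* Give site $j$ the weight $m_j=e^{-2\kappa|j|_1}$ and the edge $e=\{j,k\}$ the weight $m_e=\sqrt{m_jm_k}$. Set
$$\|w\|^2=\sum_jm_jw_j'^2+\sum_em_e(w_j-w_k)^2.$$
Since $w_j'=0$ where $\chi_j=0$,
$$\tfrac12\tfrac{d}{ds}\|w\|^2=\sum_jm_jw_j'\chi_jb_j-\sum_e(w_j-w_k)\big[(m_j-m_e)w_j'-(m_k-m_e)w_k'\big].$$
Now $|m_j-m_e|=2\sinh(\kappa/2)\sqrt{m_jm_e}$, and each site lies on $2d$ edges. The Cauchy–Schwarz inequality bounds the last sum by $\lambda\|w\|^2$. Hence
$$\tfrac{d}{ds}\|w\|\le\lambda\|w\|+\sum_je^{-\kappa|j|_1}\chi_j|b_j|.\tag{3.2}$$
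Integrate, and use that $s-s'\le R+q|j|_1$ when $\chi_j(s')=1$. ∎

For $b\equiv1$ the force on block $j$ is $F_j(s;\theta)=1+\Delta w_j(s)$. It solves $F=1+\mathcal K\chi F$, where
$$(\mathcal Kz)(s)=\int_{-\infty}^s(s-s')\Delta z(s')\,ds'.$$
Let $\delta_k$ be a unit impulse given to block $k$ at time $\theta_k$. The force that it produces on block $0$ is
$$\Psi_k(s;\theta)=\sum_{m\ge1}\big((\mathcal K\chi)^{m-1}\mathcal K\delta_k\big)_0(s).\tag{3.3}$$
The $m$-th term is bounded by $(4d)^m(s-\theta_k)_+^{2m-1}/(2m-1)!$, and it depends continuously on $s$ and finitely many $\theta_j$. So $\Psi_k$ is defined for every $\theta$, and it is continuous under pointwise convergence of $\theta$.

**Lemma 3.2.** *The limit $F(s;\theta)=\lim_{M\to\infty}F(s;\max(\theta,-M))$ exists for all $\theta\in\mathcal A_q$. For $s\le\theta_0+R$,*
$$|F_0(s;\theta)|\le C_R,\qquad|\Psi_k(s;\theta)|\le C_Re^{-c|k|_1}.$$
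*For $\theta,\tilde\theta\in\mathcal A_q$ and $\theta^\epsilon=\theta+\epsilon(\tilde\theta-\theta)$,*
$$F_0(s;\tilde\theta)-F_0(s;\theta)=-\int_0^1\sum_k(\tilde\theta_k-\theta_k)\,\Psi_k(s;\theta^\epsilon)\,F_k(\theta^\epsilon_k;\theta^\epsilon)\,d\epsilon.\tag{3.4}$$
*In particular, for $s\le\min(\theta_0,\tilde\theta_0)+R$,*
$$|F_0(s;\tilde\theta)-F_0(s;\theta)|\le C_R\sum_ke^{-c|k|_1}|\tilde\theta_k-\theta_k|.\tag{3.5}$$

*Proof.* First let the sequences be bounded below. The bounds on $F_0$ and $\Psi_k$ follow from Lemma 3.1 and (3.2). The forces of two sequences satisfy
$$(1-\mathcal K\chi)(\tilde F-F)=\mathcal K(\tilde\chi-\chi)\tilde F.$$
Along $\theta^\epsilon$, the derivative of $\chi$ is $-\sum_k(\tilde\theta_k-\theta_k)\delta_k$. Inverting $1-\mathcal K\chi$ by its Neumann series gives (3.4), and then (3.5).

By (3.5), the forces of the truncations $\max(\theta,-M)$ form a Cauchy family. All the statements pass to the limit by dominated convergence. ∎

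The limit defines a solution $w$ of (3.1) with $b\equiv1$ and $\|w(s)\|<\infty$. The construction commutes with shifts of time and symmetries of the lattice, and $F(s;\theta)$ depends only on $\min(\theta,s)$. If $d=1$, a block at rest decouples the two half-chains on its sides.

The next proposition gives the planar fronts in every direction. For $d=1$ it recovers the speed of [1]. The quadratic identity in its proof is the one behind the $\sqrt\epsilon$-law of radiative transfer [10].

**Proposition 3.3.** *Let $p\in\mathbb R^d$ with $|p|<1$. Problem (3.1) with $\theta_j=p\cdot j$ and $b\equiv1$ has a solution $w_j(s)=U(s-p\cdot j)$. Its acceleration $A=U''$ vanishes for $s<0$, is nondecreasing, and satisfies*
$$A(0)=(1-|p|^2)^{-1/2},\qquad A(\infty)=(1-|p|^2)^{-1}.$$
*If $\theta\in\mathcal A_q$, this is the solution of Lemma 3.2, so that $F_0(0;\theta)=(1-|p|^2)^{-1/2}$.*

*Proof.* The equation for $A$ is $A=1+K*A$ on $[0,\infty)$, where
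$$K(s)=\sum_{l=1}^d(|p_l|-|s|)_+.$$
The kernel $K$ is even and nonnegative, with integral $|p|^2<1$. Iteration gives a bounded, nondecreasing solution that is continuous on $[0,\infty)$. Its limit satisfies $A(\infty)=1+|p|^2A(\infty)$.

Integrate the equation against the measure $dA$, which has an atom $A(0)$ at zero. The primitive $K_1(s)=\int_{-\infty}^sK$ satisfies $K_1(s)+K_1(-s)=|p|^2$. Therefore
$$\tfrac12\big(A(0)^2+A(\infty)^2\big)=A(\infty)+\iint K_1(s-s')\,dA(s)\,dA(s')=A(\infty)+\tfrac12|p|^2A(\infty)^2.$$
This gives $A(0)^2=A(\infty)$.

Finally, by (3.2), the distance at time $s$ between $w$ and the solution for $\max(\theta,-M)$ is at most $e^{\lambda(s+M)}\|w(-M)\|$. This tends to zero, because $w$ grows polynomially, $w_j(-M)=0$ for $|j|_1\le M/q$, and $\lambda<\kappa/q$. ∎

Multiplying this solution by $\tau=\sqrt{1-|p|^2}$ makes the force at onset equal to one. This is the origin of (2.3). The following two propositions are what force a general solution to obey the same law.

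**Proposition 3.4.** *Let $d=1$. There is $\eta=\eta(q)>0$ with the following property. Let $0<p\le q$ and $\theta\in\mathcal A_q$, and suppose that for all $j\le0$*
$$\theta_j\le\theta_{j+1},\qquad|\theta_j-\theta_{j-1}-p|\le\eta,\qquad F_j(\theta_j;\theta)=(1-p^2)^{-1/2}.$$
*Then $\theta_j-\theta_{j-1}=p$ for all $j\le0$.*

*Proof.* Put $D_j=\theta_j-\theta_{j-1}$ and $E=\sup_{j\le0}|D_j-p|$. We may assume $D_j=p$ for $j>0$, since this does not affect the hypotheses.

*Small $p$.* We have
$$F_j(\theta_j)=1+\int_0^{D_j}(D_j-s)F_{j-1}(\theta_{j-1}+s)\,ds.$$
By (3.5), $F_{j-1}(\theta_{j-1}+s)=A(s)+O(E)$. Since $A(0)=1+U(p)$, it follows that $|U(D_j)-U(p)|\le CD_j^2E$. On the other hand $U'(s)\ge s$, so the left side is at least $|D_j^2-p^2|/2$. Hence $E\le2C(p+\eta)E$. This gives $E=0$ if $p$ and $\eta$ are below some $p_0>0$.

*The range $p_0\le p\le q$.* By decoupling, $F_j(\theta_j)=\Phi(D_j,D_{j-1},\dots)$ for one function $\Phi$ on the compact space $[0,q]^{\mathbb N}$. By (3.4), its partial derivatives are
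$$\Gamma_k=\sum_{n>k}\Psi_{-n}(\theta_0)F_{-n}(\theta_{-n}),\qquad k\ge0.$$
They decay exponentially in $k$, and they define a uniformly continuous map into $\ell^1$. The hypotheses therefore give
$$\Big|\sum_{k\ge0}\Gamma_k(p)(D_{j-k}-p)\Big|\le o(1)E\qquad\text{as }\eta\to0,\tag{3.6}$$
uniformly in $p$ and $j\le0$. Here $\Gamma_k(p)$ is the value at $\theta_j=pj$.

We compute $\psi_n=\Psi_{-n}(0)$ for $\theta_j=pj$. The $m$-th term of (3.3) is an integral over paths with $m$ steps $(j_l,s_l)$. The steps add up to $(n,np)$, and each has weight $(s_l)_+\Delta(j_l)$, where $\Delta(\cdot)$ is the convolution kernel of $\Delta$. The factors $\chi$ require the proper partial sums of $s_l-pj_l$ to be positive, while the total sum is zero.

For almost every path, exactly one of its $m$ cyclic shifts meets this requirement, namely the one that starts at the minimum of the partial sums. This is the cyclic argument of [18]. The constraint may thus be replaced by a factor $1/m$. With $t=np$,
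$$\psi_n=\sum_{m\ge1}\frac1m\,\frac{t^{2m-1}}{(2m-1)!}\Delta^m(n)=\frac2t\cos\big(t\sqrt{-\Delta}\big)(n)=\frac{2J_{2n}(2np)}{np}.$$
The first positive zero of the Bessel function $J_\nu$ exceeds $\nu$ [20], so $\psi_n>0$.

It follows that
$$(1-z)\sum_k\Gamma_k(p)z^k=A(0)\sum_n\psi_n(1-z^n)$$
has positive real part for $|z|\le1$, $z\ne1$. Also $\sum_k\Gamma_k(p)>0$. So the power series $\sum_k\Gamma_k(p)z^k$ has no zero in the closed unit disc. By Wiener's lemma its reciprocal has coefficients in $\ell^1$, and by continuity their norm is bounded for $p\in[p_0,q]$. Then (3.6) gives $E\le o(1)E$, and $E=0$ for small $\eta$. ∎

**Proposition 3.5.** *Let $d=2$ and $\theta\in\mathcal A_{1/8}$. Then $\Psi_k(\theta_0;\theta)\ge0$ for every $k$.*

*Proof.* Put $q=1/8$ and $a(s)=\frac12\sin(2s)\mathbf 1_{\{s>0\}}$. The response $z$ to $\delta_k$ satisfies $z_j''+4z_j=\sum_{l\sim j}z_l$ for $s>\theta_j$. Iterating Duhamel's formula writes $\Psi_k(\theta_0)=\sum_{l\sim0}z_l(\theta_0)$ as an absolutely convergent sum over lattice paths $k=j_0\sim\dots\sim j_m=0$. Each path contributes $W_m(\theta_{j_0},\dots,\theta_{j_m})$, where
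$$W_m(t_0,\dots,t_m)=\int_{\{s_l>t_l,\ 0<l<m\}}\prod_{l=1}^ma(s_l-s_{l-1})\,ds_1\cdots ds_{m-1},\qquad s_0=t_0,\quad s_m=t_m.$$
We prove by induction that $W_m\ge0$ on the convex set where all $t_l-t_{l-1}\le q$. This is clear for $m=1$. For $0<l<m$ the induction hypothesis gives
$$\partial_{t_l}W_m=-W_l(t_0,\dots,t_l)\,W_{m-l}(t_l,\dots,t_m)\le0.$$
So it suffices to consider the largest intermediate values, $t_l=t_0+lq$ for $l<m$. In this case
$$W_m=\int_0^qE_{m-1}(x)\,a(t_m-t_{m-1}-x)\,dx.$$
Here $E_l$ is the signed density, after $l$ steps, of a walk with step density $a_q=a(q+\cdot)$ that starts at zero and stays positive. The factor $a$ in the integral is nonnegative.

The Spitzer–Baxter identity [9, §XVIII.3] states that, as formal power series under convolution,
$$\delta+\sum_{l\ge1}z^lE_l=\exp_*\Big(\sum_{l\ge1}\frac{z^l}{l}\,a_q^{*l}\,\mathbf 1_{(0,\infty)}\Big).$$
It is usually stated for probability densities. Each coefficient is a homogeneous polynomial in the step density, so the identity holds for integrable signed densities as well. It applies to $a_q$ after truncation, because the support of $a_q$ is bounded below.

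Thus $E_{m-1}\ge0$ on $(0,q]$ provided that $a^{*l}(s)\ge0$ for $0<s\le(l+1)q$ and every $l$. The Laplace transform gives
$$a^{*l}(s)=\frac{\sqrt\pi}{(l-1)!}\Big(\frac s4\Big)^{l-1/2}J_{l-1/2}(2s).$$
This is positive in the required range, since $2s\le(l+1)/4\le l-1/2$. ∎

## 4. Waves behind the front

This section gives the estimates that keep the blocks from sticking again just behind the front. Let
$$g_n(s)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{ik\cdot n}\,\frac{\sin\omega s}{\omega}\,dk,\qquad\omega^2=\sum_{l=1}^d4\sin^2(k_l/2),$$
be the Green function of $z''=\Delta z$. Its continuum counterpart $G(x,s)$ vanishes for $|x|\ge s$. For $|x|<s$ it equals $1/2$ if $d=1$, and $(2\pi)^{-1}(s^2-|x|^2)^{-1/2}$ if $d=2$. If $\Theta$ is $1$-Lipschitz and $\Theta(0)=1$, then $|x|<\Theta(x)<3/2$ for $|x|<1/2$. Therefore
$$\int_{|x|<1/2}G(x,\Theta(x))\,dx\ge\tfrac1{12}.\tag{4.1}$$

**Lemma 4.1.** *Let $\vartheta\in\mathcal A_q$ be nonnegative, and let $R=\max(\vartheta_0,1)$. Then:*

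*(a) $|g_n(s)|+|g_n'(s)|\le Ce^{\lambda|s|-\kappa|n|_1}$;*

*(b) $\sum_n\sup_{0\le s\le1}|g_n'(\vartheta_n+s)|\le C_1R^{d/2}$;*

*(c) $\sum_n|g_n(\vartheta_n)|\le CR$;*

*(d) $\sum_ng_n(\vartheta_n)\ge R/20$ for $\vartheta_0\ge R_0$.*

*If $d=1$, the constant $R_0\ge1$ depends on $q$. If $d=2$, part (d) requires $q\le q_0$, and both $q_0\le1/8$ and $R_0$ are absolute constants.*

*Proof.* Part (a) follows from (3.2), with all blocks free and the weights centred at $n$. By (a), there is $C_0\ge1$ such that the sites outside $B=\{|n|_1\le C_0R\}$ contribute $O(1)$ to each sum. From now on we sum over $B$.

*A flux estimate.* Let $z''=\Delta z$ have finite energy, and put $M(s)=(1+e^{\epsilon s})^{-1}$. Give site $n$ the weight $M(s-\vartheta_n)$ and edge $e$ the weight $M(s-\vartheta_e)$, where $\vartheta_e$ is the mean of $\vartheta$ over $e$. Let $E(s)$ be the weighted energy, and let $D(s)$ be the same sum with $|M'|$ in place of $M$.

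Since $|M''|\le\epsilon|M'|$ and $|\vartheta_n-\vartheta_e|\le q/2$, the computation of Lemma 3.1 gives
$$E'\le-(1-q\sqrt d\,e^\epsilon)D.$$
For small $\epsilon$, the integral $\int_{\mathbb R}D$ is therefore bounded by a constant times the energy of $z$. Apply this to $z$ and to $z'$, and use the Sobolev inequality in time. In Fourier variables the result is
$$\sum_n\ \sup_{|s-\vartheta_n|\le2}\Big|\int e^{ik\cdot n\pm i\omega s}\,\hat z(k)\,dk\Big|^2\le C\|\hat z\|_{L^2}^2.\tag{4.2}$$
This holds first for $\hat z$ vanishing near zero, and then for all $\hat z\in L^2$ by density. Part (b) follows from (4.2) and the Cauchy–Schwarz inequality.

*Intermediate frequencies.* Let $\zeta$ be smooth and even, with $\zeta=1$ for $|k|\le1/2$ and $\zeta=0$ for $|k|\ge1$. For $\nu\le1$, define $g^{<\nu}$ by inserting $\zeta(k/\nu)$ in the integral for $g$. Put $g^{>\nu}=g-g^{<\nu}$ and $g^\nu=g^{<2\nu}-g^{<\nu}$. We claim that, for $1/R\le\nu\le1/2$,
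$$\sum_B|g^\nu_n(\vartheta_n)|\le CR\,\varrho^{1/2},\qquad\varrho=\nu+(\nu R)^{-1/4}.\tag{4.3}$$

Extend $\vartheta$ to a nonnegative function on $\mathbb R^d$ with Lipschitz constant $q\sqrt d<1$. Then $|x|-\vartheta(x)$ increases at a uniform rate along rays. Since $\varrho R\ge1$, there are $O(\varrho R^d)$ sites with $\big||n|-\vartheta_n\big|\le C_2\varrho R$. The symbol of $g^\nu$ has $L^2$ norm $O(\nu^{d/2-1})$. By (4.2), these sites contribute at most $C\nu^{d/2-1}(\varrho R^d)^{1/2}\le CR\varrho^{1/2}$.

At the other sites, use $k/\nu$ as the integration variable. Since $|\nabla\omega|=1+O(\nu^2)$, the phases $k\cdot n\pm\omega\vartheta_n$ have gradient at least $(\nu R)^{3/4}$ if $C_2$ is large. All their derivatives are $O(\nu R)$. Each integration by parts gains a factor $(\nu R)^{-1/2}$, so $|g_n^\nu(\vartheta_n)|\le C\nu^{d-1}(\nu R)^{-2}$. Summing over $B$ proves (4.3).

*Proof of (c).* We have $|g_n^{<1/R}(\vartheta_n)|\le CR^{1-d}$ on $B$. By (4.2), $\sum_B|g_n^{>\nu}(\vartheta_n)|=O(R^{d/2})$ when $\nu$ is bounded below. Adding (4.3) over $\nu=2^m/R$ gives (c).

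*Proof of (d).* Fix a large $L$ and a small $\nu_0$. For large $R$, choose $\nu_1=2^mL/R$ in $(\nu_0/2,\nu_0]$. By (4.3), the frequencies between $L/R$ and $\nu_1$ contribute at most $CR(\nu_0^{1/2}+L^{-1/8})$.

For the low frequencies, put $\Theta(x)=\vartheta(Rx)/R$. Rescaling the integral and passing to Riemann sums gives, uniformly in $\vartheta$ as $R\to\infty$,
$$\frac1R\sum_Bg_n^{<L/R}(\vartheta_n)=\int L^d\check\zeta(Lx')\,I(x')\,dx'+o(1),\qquad I(x')=\int_{|x|_1\le C_0}G(x-x',\Theta(x))\,dx,$$
where $\check\zeta$ is the inverse Fourier transform of $\zeta$. The integrand of $I$ is bounded in $L^{3/2}$, because $\Theta(x)-|x-x'|$ decreases at a uniform rate along rays from $x'$. Hence $I$ is bounded and jointly continuous in $(x',\Theta)$, and $\Theta$ ranges over a precompact set. By (4.1), the right side is at least $1/13$ when $L$ and then $R$ are large.

The high frequencies contribute $O(R^{1/2})$ if $d=1$. If $d=2$, write $g^{>\nu_1}=\Delta z$, where the symbol of $z$ is bounded in terms of $\nu_0$. In the sum $\sum_B\Delta z_n(\vartheta_n)$, each edge $\{n,n'\}\subset B$ contributes
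$$(z_{n'}-z_n)(\vartheta_n)-(z_{n'}-z_n)(\vartheta_{n'}),$$
with $|\vartheta_n-\vartheta_{n'}|\le q$. There are also $O(R)$ boundary edges. By (4.2), the total is at most $C(\nu_0)(qR+R^{1/2})$.

Part (d) follows by choosing first $L$ and $\nu_0$, and then $q_0$ and $R_0$. ∎

## 5. Forward solutions of the lattice

This section shows that the layer problem describes every stiction solution near its slip onset. Assume the hypotheses of Theorem 2.2 and fix $t_1>\max T^s$. The constants are chosen as follows.

If $d=1$, fix $q$ with $\sqrt{1-\tau_0^2}<q<1$, and take $\eta$ from Proposition 3.4. Enlarge $R_0$ so that $C_1R_0^{-1/2}\le\tau_0/80$.

If $d=2$, take $q\le q_0$ so small that $C_1q\le1/160$ and
$$|F_0(s;\theta)-1|\le\tfrac14\qquad\text{for }\theta\in\mathcal A_q,\ s\le\theta_0+R_0.\tag{5.1}$$
This is possible by (3.5), since $F\equiv1$ for constant $\theta$. Define $\tau_*=1-q^2/16$, which is an absolute constant.

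In both cases,
$$C_1qR^{d/2}\le\tau_0R/80\qquad\text{for }R\ge R_0.\tag{5.2}$$

Let $\delta>0$, to be chosen below, and put $T_i^t=\min(T_i,t)$. We say that a solution is *controlled up to time $t$* if the following hold.

- **(H1)** $|T_i^t-T_j^t|\le qh$ for $i\sim j$.
- **(H2)** $0<y_i(t')<1$ whenever $T_i<t'<t$ and $t'\le T_i+\delta$.
- **(H3)** If $d=1$, $T_i<t$, and $T_{i\pm1}\ge T_i$ for a choice of sign, then
$$\Big|h^{-1}(T_i-T_{i\mp1})_+-\sqrt{1-\tau(hi,T_i)^2}\Big|\le\eta.$$

No block moves before time $\min T^s>0$, so every solution is controlled up to that time. From now on $\min T^s\le t\le t_1$ and $h<\delta$. For a controlled solution, the neighbours of a block that has not yet moved have nonnegative displacement. Hence
$$\tau(hi,t')\le\sigma_i(t')\le1\ \text{ for }t'\le T_i^t,\qquad\sigma_i(T_i)=1\ \text{ if }T_i\le t.\tag{5.3}$$

The energy estimate for (2.2) bounds $h^d\sum\big(u_i^2+h^{-2}\sum_{j\sim i}(u_i-u_j)^2\big)$ on $[0,t_1]$, where the sum is over one period. The Sobolev inequality on each lattice line then gives
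$$|u_i|\le Ch^{-1/2}.\tag{5.4}$$

**Lemma 5.1.** *Let the solution be controlled up to $t$. Fix $i$ and set $\theta^h_j=(T^t_{i+j}-T_i^t)/h$. If $|s|\le R$ and $0\le T_i^t+hs\le t$, then*
$$\sigma_i(T_i^t+hs)=\tau(hi,T_i^t)\,F_0(s;\theta^h)+O(h).$$
*For fixed $R$ and $\delta$, the error is uniform in $i$, $t$ and the solution.*

*Proof.* The functions $h^{-2}u_{i+j}(T_i^t+hs)$ solve (3.1) for $\theta^h\in\mathcal A_q$, with $b_j=\tau-\gamma^2u_{i+j}-r_{i+j}$. If $h(R+q|j|_1)\le\delta$, then (H2) gives
$$|b_j-\tau(hi,T_i^t)|\le Ch(R+|j|_1)$$
between the times $\theta_j^h$ and $s$. For the other $j$, (5.4) gives $|b_j|\le Ch^{-1/2}$. Now apply Lemma 3.1 to $b-\tau(hi,T_i^t)$. ∎

Consider a sequence $h\to0$, with sites $i=i_h$ and solutions controlled up to $t=t_h$. Along a subsequence, $\theta^h\to\theta\in\mathcal A_q$ pointwise, and
$$\tau(hi,T_i^t)\to\bar\tau\in[\tau_0,1],\qquad(t-T_i^t)/h\to S\in[0,\infty].$$
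We may also assume that, for each $j$, the order relations between $T_{i+j}$, $T_{i+j+1}$ and $t$ are eventually constant. We call this a *local limit*.

Let $w$ and $F$ be the layer solution and force for $\theta$. Lemma 5.1, (3.5), (5.3) and (H2) give
$$w_j(s)\ge0\ \text{ for }s\le S,\qquad\bar\tau F_j(s)\le1\ \text{ for }s\le\theta_j,\qquad\bar\tau F_j(\theta_j)=1\ \text{ if }T_{i+j}\le t.\tag{5.5}$$
The next lemma shows that a local limit of the chain consists of at most two steady fronts, and that no block stops when they collide.

**Lemma 5.2.** *Let $d=1$. For a local limit put $p=\sqrt{1-\bar\tau^2}$, and let $U$ be as in Proposition 3.3. Then:*

*(a) $|\theta_j-\theta_{j-1}|\le p$ for every $j$;*

*(b) $U(-\theta_{-1})+U(-\theta_1)=U(p)$ if $T_i\le t$;*

*(c) $w_0'(s)\ge s$ for $0\le s\le S$.*

*Proof.* By (5.5), $F_j(\theta_j)\ge1$, so $w_j>0$ just after $\theta_j$. If $p=0$, the bound $F_j\le1$ before $\theta_j$ then forbids an earlier neighbour. Hence $\theta\equiv0$, and the lemma holds. From now on let $p>0$.

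Call $j$ a *left site* if $T_{i+j}<t$ and $T_{i+j+1}\ge T_{i+j}$. Call it a *right site* if $T_{i+j}<t$ and $T_{i+j-1}>T_{i+j}$. At a left site, $F_j(\theta_j)=1/\bar\tau>1$ forces $\theta_{j-1}<\theta_j$. So $j$ is not a right site, and $j-1$ is again a left site. The left sites therefore form a set $\{j<j_-\}$, and likewise the right sites form a set $\{j>j_+\}$, where $j_\pm$ may be infinite. By (H3) and Proposition 3.4,
$$\theta_j-\theta_{j-1}=p\ \text{ for }j<j_-,\qquad\theta_j-\theta_{j+1}=p\ \text{ for }j>j_+.$$

By definition, a left site is never directly followed by a right site. If two adjacent sites are of neither kind, the definitions show that neither has its onset before $t$. This leaves three cases:

1. all sites are of the same kind;
2. several sites are of neither kind, and $\theta=S$ on them;
3. exactly one site $j_0=j_-=j_+$ is of neither kind.

Suppose that $j_-$ is finite. By decoupling, $w_j(s)=U(s-\theta_j)$ for $j<j_-$ and $s\le\min(\theta_{j_-},\theta_{j_--1}+p)$. If $\theta_{j_-}>\theta_{j_--1}+p$, then $w_{j_--1}$ passes the value $U(p)$ with positive velocity while block $j_-$ is at rest. This makes $F_{j_-}>1+U(p)=1/\bar\tau$, contrary to (5.5). The same argument applies at $j_+$, and (a) follows.

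It also follows that
$$F_j(s)=1+U(s-\theta_{j-1})+U(s-\theta_{j+1})\qquad\text{for }s\le\theta_j$$
and every $j$. This gives (b).

Since $U'(s)\ge s$, part (c) holds in cases 1 and 2. It also holds in case 3 up to the collision time $s_0=\theta_{j_0}$. After that time all blocks move, and $v=w'$ solves $v''=\Delta v$. By (a), there are $\alpha_\pm\le0$ such that
$$v_j(s_0)=U'\big(\alpha_--p(j-j_0)\big)+U'\big(\alpha_++p(j-j_0)\big).$$
The function $U'$ is convex on $\mathbb R$, so $\Delta v(s_0)\ge0$. Moreover $v_j'(s_0+)=F_j(s_0)\ge1$. Now
$$v(s_0+s)=v(s_0)+g(s)*v'(s_0+)+\int_0^sg(s')*\Delta v(s_0)\,ds'.$$
Here $\sum_ng_n(s)=s$ and $g_n(s)=\int_0^sJ_{2|n|}(2s')\,ds'$. Cooke's inequality states that $\int_0^xJ_\nu>0$ for $x>0$ and $\nu>-1$ [6, 11]. Hence $g_n\ge0$, and $v(s_0+s)\ge v(s_0)+s$. This proves (c). ∎

**Proposition 5.3.** *There is $\delta>0$ such that, for all small $h$, every stiction solution is controlled up to $t_1$.*

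*Proof.* The times up to which a solution is controlled form a closed interval. Suppose that its endpoint $t$ is less than $t_1$. We show that:

- (i) the inequalities (H1) are strict at $t$;
- (ii) the inequality in (H3) also holds when $T_i=t$;
- (iii) $0<y_i(t)<1$ when $0<t-T_i\le\delta$.

These statements give a contradiction. Indeed, a block with $T_i=t$ has $\sigma_i(t)=1$, so $y_i$ is nondecreasing near $t$. By the definition of $T_i$, it is positive just after $t$. Since there are finitely many blocks in a period, (i)–(iii) extend the control beyond $t$.

*Near the front, $d=1$.* Suppose that (i), (ii), or (iii) with $t-T_i\le hR_0$ fails along a sequence $h\to0$. Take a local limit at the offending site.

A failure of (i) contradicts Lemma 5.2(a), because $p<q$. A failure of (ii) contradicts Lemma 5.2(b), because $U$ is strictly increasing on $[0,\infty)$. For (iii), the ratio $y_i(t)/(t-T_i)$ is the mean of $\sigma_i$ over $[T_i,t]$. By Lemma 5.1 it tends to $\bar\tau w_0'(S)/S$ if $S>0$, and to $1$ if $S=0$. By Lemma 5.2(c) this limit is positive, and it is finite. So (iii) cannot fail either.

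*Near the front, $d=2$.* Lemma 5.1 and (5.1) give $1/2\le\sigma_j\le2$ from time $T_j$ until $\min(t,T_j+hR_0)$. This proves (iii) for $t-T_i\le hR_0$. If $i\sim j$ and $T_i^t-T_j^t=Dh>0$, it also gives
$$1\ge\sigma_i(T_i^t)\ge\tau_0+D^2/4.$$
Hence $D\le q/2$, which proves (i).

*Behind the front.* It remains to prove (iii) when $R=(t-T_i)/h$ lies in $[R_0,\delta/h]$. Set $\vartheta_n=(t-T_{i+n}^t)/h$, and write
$$y_k'-h^{-2}\Delta u_k=b_k\mathbf 1_{\{t'>T_k\}}-\rho_k+e_k.$$
The three terms are as follows.

- The function $b_k(t')=\tau(hk,t')-\gamma^2u_k(\min(t',T_k+\delta))$ satisfies $|b_k'|\le C$ by (H2), with $C$ independent of $\delta$.
- The function $\rho_k=(\sigma_k-\tau)\mathbf 1_{\{t'<T_k\}}$ takes values in $[0,1]$. By (H1) it is supported in $[T_k^t-qh,T_k^t]$.
- The remainder $e_k$ is supported in $t'\ge T_k+\delta$, and $|e_k|\le Ch^{-1/2}$ by (5.4).

Duhamel's formula and an integration by parts give
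$$
\begin{aligned}
\frac{y_i(t)}h={}&\sum_ng_n(\vartheta_n)\,\tau\big(h(i+n),T^t_{i+n}\big)+h\sum_n\int_0^{\vartheta_n}g_n(s)\,b'_{i+n}(t-hs)\,ds\\
&+\sum_n\int_0^{t/h}g_n'(s)\,(e_{i+n}-\rho_{i+n})(t-hs)\,ds.
\end{aligned}
$$
By Lemma 4.1(a) and (c),
$$\sum_n|n|\,|g_n(\vartheta_n)|\le CR^2,\qquad\sum_n\int_0^{\vartheta_n}|g_n|=\int_0^\infty\sum_n\big|g_n\big((\vartheta_n-s)_+\big)\big|\,ds\le CR^2.$$
The first line therefore equals $\tau(hi,T_i)\sum_ng_n(\vartheta_n)+O(\delta R)$.

By Lemma 4.1(b) and (5.2), the term with $\rho$ is at most $\tau_0R/80$ in absolute value. The term with $e$ involves only $s\le q|n|_1-(\delta/h-R)$. By Lemma 4.1(a) it is bounded by $Ch^{-1/2}e^{-\lambda(\delta/h-R)}$. This is $o(R)$ as $h\to0$, uniformly for $R_0\le R\le\delta/h$.

Parts (c) and (d) of Lemma 4.1 now give
$$\frac{\tau_0}{20}-\frac{\tau_0}{80}-C\delta-o(1)\le\frac{y_i(t)}{t-T_i}\le C+o(1),$$
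with $C$ independent of $\delta\le1$. Choosing first $\delta$ and then $h$ small proves (iii). ∎

## 6. The continuum limit

This section proves Theorem 2.2. The passage to a viscosity solution follows the argument of Barles and Souganidis for monotone schemes [2].

*Proof of Theorem 2.2(a).* Proposition 5.3 and (5.3) give $0<T_i\le T^s(hi)<t_1$. By (H1) and the Arzelà–Ascoli theorem, every sequence $h\to0$ has a subsequence along which the onset times converge uniformly to a Lipschitz function $T$.

Let $\varphi$ be smooth, and let $T-\varphi$ have a strict local maximum (minimum) at $x$. Put $P=\nabla\varphi(x)$ and $\bar\tau=\tau(x,T(x))$. We must show that $|P|^2+\bar\tau^2$ is at most (at least) one.

The sequence $T_i-\varphi(hi)$ attains its maximum (minimum) over a fixed neighbourhood of $x$ at sites $i_h$ with $hi_h\to x$. Take a local limit at these sites, with $t=t_1$. It satisfies
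$$\theta_0=0,\qquad\bar\tau F_0(0;\theta)=1,\qquad\theta_j\le P\cdot j\quad(\theta_j\ge P\cdot j)\quad\text{for all }j.$$

Let $d=1$. By reflection we may assume $P\ge0$. At a maximum, Lemma 5.2(a) gives $P\le-\theta_{-1}\le\sqrt{1-\bar\tau^2}$. At a minimum we have $\theta_1\ge0$, so Lemma 5.2(b) gives $\sqrt{1-\bar\tau^2}=(-\theta_{-1})_+\le P$.

Let $d=2$. The inequality for $\theta$ at the four neighbours of zero shows that the sequence $(P\cdot j)$ lies in $\mathcal A_q$. Compare it with $\theta$ by (3.4). Along the segment between them, $\Psi_k(0)\ge0$ by Proposition 3.5, and $F_k(\theta^\epsilon_k)>0$ by (5.1). At a maximum, Proposition 3.3 therefore gives
$$1/\bar\tau=F_0(0;\theta)\ge(1-|P|^2)^{-1/2}.$$
At a minimum the reverse inequality holds.

So $T$ is a viscosity solution of (2.3). Uniqueness follows by doubling the variables [7, 8]. If $T$ and $\tilde T$ are two solutions, then at a maximum point of $T(x)-\tilde T(x')-|x-x'|^2/\epsilon$ we have $\tau(x,T(x))\le\tau(x',\tilde T(x'))$. Letting $\epsilon\to0$ and using $\partial_t\tau\ge\beta$ gives $T\le\tilde T$, and by symmetry $T=\tilde T$. Hence the whole family converges. ∎

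*Proof of Theorem 2.2(b).* Take $t_1>t_*$. Let $\tilde u$ be the solution with zero initial data of the linear lattice equation
$$\tilde u_i''=h^{-2}\Delta\tilde u_i-\gamma^2\tilde u_i+\tau(hi,t)\mathbf 1_{\{t>T(hi)\}}.$$
Its forcing converges to that of (2.4) in $L^2$ of space and time. The convergence of each Fourier mode and the energy estimate give $(\tilde u,\tilde u')\to(\bar u,\bar u_t)$ in $C([0,t_*];L^2)$.

The difference $z=u-\tilde u$ solves the same linear equation with the bounded forcing
$$Q_i=\tau\mathbf 1_{\{t\le T(hi)\}}-r_i.$$
By (H1), $Q_i=0$ for $t<\min(T_i-qh,T(hi))$. For $t>\max(T_i,T(hi))$, we have $Q_i=0$ unless $y_i\le0$. By part (a), the interval between these two times has length $o(1)$.

If $t>T_i$ and $y_i\le0$, then $t>T_i+\delta$ by (H2). By hypothesis, $\bar u_t$ is then bounded below by a positive constant on the cell of $i$. So $|Q_i|\le C|y_i-\bar u_t|$ on that cell. The energy estimate now gives
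$$\|z'(t)\|_{L^2}\le\int_0^t\|Q\|_{L^2}\le o(1)+C\int_0^t\|z'\|_{L^2},$$
and Gronwall's inequality proves the convergence.

Finally, let $\gamma=0$. By (2.3), $T$ is $1$-Lipschitz. Since $G\ge0$ and $\partial_t\tau>0$, Duhamel's formula and (4.1) give, for $t>T(x)$,
$$\bar u_t(x,t)\ge\tau_0\int_{\mathbb R^d}G\big(x-x',t-T(x')\big)\,dx'\ge\frac{\tau_0}{12}\big(t-T(x)\big).\tag{6.1}$$
So $\bar u$ never arrests. ∎

**Corollary 6.1.** *We have $T\le T^s$, with strict inequality wherever $\nabla T^s\ne0$. Moreover $\bar u=0$ for $t<T(x)$. For almost every $x$, the force just before the slip onset is, in the original units,*
$$f(x,T(x))=\mu_d+(\mu_s-\mu_d)\sqrt{1-|\nabla T(x)|^2}.$$

*Proof.* The bound $T\le T^s$ was shown above. If $T(x)=T^s(x)$, then the $C^1$ function $T^s$ touches $T$ from above. Hence $|\nabla T^s(x)|^2+1\le1$. Equation (2.3) holds almost everywhere, which gives the formula and the bound $|\nabla T|\le\sqrt{1-\tau_0^2}<1$. Finite speed of propagation then gives $\bar u=0$ ahead of the front. ∎

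**Remark 6.2.** Let $\gamma=0$, and let $\tilde T$ be any function with Lipschitz constant less than one and $0\le\tilde T\le T^s$. The solution of (2.4) with $\tilde T$ in place of $T$ vanishes before $\tilde T$. By (6.1), it has positive velocity afterwards. It therefore satisfies the continuum version of (2.1), with the friction law holding almost everywhere. These solutions are the analogues of the Carathéodory solutions that [4] discards for one block. The lattice selects exactly one of them, and that one slips below $\mu_s$ somewhere unless $T^s$ is constant.

## 7. Conclusions

Under the hypotheses of Theorem 2.2, the slip onset of the spring-block lattice with stiction has a unique continuum limit. No damping and no regularization of the friction law are needed. The static threshold survives in the limit as a law for the speed of the front, and it no longer acts as a pointwise criterion. On the square lattice this law is isotropic, although the lattice is not.

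Three questions remain open. In two dimensions, the planar fronts of Proposition 3.3 satisfy the front law for every $0<\tau\le1$, but convergence is proved only for $\tau_0\ge\tau_*$, and we have not computed $\tau_*$. Loads below the dynamic friction level are not covered, because the front would no longer be supersonic. Finally, the theorem concerns the first slip of each block. Later events depend on the stress that an arrest leaves on the scale of the blocks, and the discreteness described in [15, 16] may still matter there.

## References

1. D. S. Amundsen, J. K. Trømborg, K. Thøgersen, E. Katzav, A. Malthe-Sørenssen and J. Scheibert, *Steady-state propagation speed of rupture fronts along one-dimensional frictional interfaces*, Phys. Rev. E 92 (2015), 032406.
2. G. Barles and P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.
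3. O. Ben-David and J. Fineberg, *Static friction coefficient is not a material constant*, Phys. Rev. Lett. 106 (2011), 254301.
4. E. Bossolini, M. Brøns and K. U. Kristiansen, *Canards in stiction: on solutions of a friction oscillator by regularization*, SIAM J. Appl. Dyn. Syst. 16 (2017), 2233–2258.
5. R. Burridge and L. Knopoff, *Model and theoretical seismicity*, Bull. Seismol. Soc. Am. 57 (1967), 341–371.
6. R. G. Cooke, *A monotonic property of Bessel functions*, J. London Math. Soc. 12 (1937), 180–185.
7. M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
8. M. G. Crandall and P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983), 1–42.
9. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
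10. U. Frisch and H. Frisch, *Non-LTE transfer. $\sqrt\epsilon$ revisited*, Mon. Not. R. Astron. Soc. 173 (1975), 167–182.
11. G. Gasper, *Positive integrals of Bessel functions*, SIAM J. Math. Anal. 6 (1975), 868–881.
12. K. U. Kristiansen, *A stiction oscillator under slowly varying forcing: uncovering small scale phenomena using blowup*, arXiv:2102.10658.
13. C. R. Myers and J. S. Langer, *Rupture propagation, dynamical front selection, and the role of small length scales in a model of an earthquake fault*, Phys. Rev. E 47 (1993), 3048–3056.
14. C. B. Muratov, *Traveling wave solutions in the Burridge–Knopoff model*, Phys. Rev. E 59 (1999), 3847–3857. For front selection under velocity-weakening friction, compare [13].
15. J. R. Rice, *Spatio-temporal complexity of slip on a fault*, J. Geophys. Res. 98 (1993), 9885–9907.
16. J. R. Rice and Y. Ben-Zion, *Slip complexity in earthquake fault models*, Proc. Natl. Acad. Sci. USA 93 (1996), 3811–3818.
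17. S. M. Rubinstein, G. Cohen and J. Fineberg, *Detachment fronts and the onset of dynamic friction*, Nature 430 (2004), 1005–1009.
18. F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956), 323–339.
19. K. Thøgersen et al., *A minimal model for slow, sub-Rayleigh, super-shear and unsteady rupture propagation along homogeneously loaded frictional interfaces*, arXiv:1906.06079.
20. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944, §15.3.
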